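# Exact Bulk Statistics of Random Matrix Ensembles with Squared-Logarithmic Confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the invariant random matrix ensembles with the weak confining potential $V(\epsilon)=\frac A2\ln^2|\epsilon|$, which have been proposed as models of the level statistics at the Anderson transition. We solve the orthogonal and symplectic ensembles exactly in the bulk, for every $A>0$. All correlation functions are Pfaffians of an explicit kernel, and the level spacing distribution $P(\sigma)$ follows from a scalar Fredholm determinant. For every Dyson index $\beta>0$ we prove that $P(\sigma)$ equals $e^{-a\sigma}$ times a positive periodic function, up to an exponentially small relative error, with $a\ge2\ln2$. For $\beta=1,4$ the rate $a$ and the slope $\eta$ of the number variance are given by single integrals. At $\beta=1$, $A=0.4$ they give $\eta\approx0.323$ and $a\approx1.907$. The solution also shows that the sinh kernel in use for the orthogonal ensemble fails at a finite order in $1/A$, however its parameter is chosen.

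## I. INTRODUCTION

The energy levels of a disordered metal obey Wigner-Dyson statistics, and those of an insulator obey Poisson statistics. At the transition between them one finds a third, scale-invariant behavior [1,2]. Close levels repel, but the number variance is linear and the level spacing distribution function (LSDF) appears to have an exponential tail.

An invariant random matrix ensemble can show these features if its potential grows only like $\ln^2|\epsilon|$. Muttalib, Chen, Ismail and Nicopoulos [3] solved such an ensemble in the unitary case $\beta=2$. Canali and Kravtsov [4] found its "ghost" correlations between opposite energies. The Anderson model, however, has $\beta=1$. Canali [5] treated this case by mean field theory and Monte Carlo simulation. He found that for $A\approx0.4$ the LSDF fits the critical Anderson data and the number variance has slope $0.32\pm0.02$.

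Bogomolny, Bohigas and Pato [6] then showed that the levels form a crystal in the variable $\ln|\epsilon|$. For large $A$ the unitary kernel reduces to a translation-invariant "sinh kernel" [3,7]. Nishigaki [8] inserted this kernel into the classical formulas for $\beta=1,4$ and obtained LSDFs of Painlevé type. His treatment assumes an interchange of limits and is meant to lose only terms exponentially small in $A$. The exact local limits that we know of for this potential, including those on the half line [9], are all for $\beta=2$.

In this paper we obtain three results, valid for all $A>0$.

Firstly, we find all bulk correlation functions for $\beta=1$ and $4$ (Theorem 1). They give the number variance (Theorem 2) and the complete LSDF (Theorem 3).

Secondly, we determine the tail of the spacing density, including the form of its prefactor, for every $\beta>0$ (Theorem 4). For $\beta=1,4$ we compute the decay rate (Theorem 5).

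Finally, we show that the orthogonal sinh kernel is not exact to all orders in $1/A$, and we compute the first discrepancy, Eq. (4.9).

We rely on the general Pfaffian formulas of Refs. [10,11]. Partition functions of related gases with theta-function interactions were evaluated by Forrester [12]. Renewal equations were applied to Laughlin's plasma on a cylinder by Jansen, Lieb and Seiler [13]. Our proof that long renewal pieces are rare uses a local modification in the spirit of Kesten's pattern theorem [14].

Section II sets up the plasma model and Sec. III solves it for $\beta=1,4$. Section IV treats the two-level function and Sec. V the LSDF. Section VI compares the results with the Anderson model, and Sec. VII concludes.

## II. THE PLASMA MODEL IN LOGARITHMIC VARIABLES

We use the normalization of Ref. [5]. The joint density of $N$ real eigenvalues is proportional to
$$\prod_{i<j}|\epsilon_i-\epsilon_j|^\beta\prod_i e^{-\beta V(\epsilon_i)},\qquad V(\epsilon)=\frac A2\ln^2|\epsilon| .\tag{2.1}$$
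Write $\epsilon=\tau e^{(x+1/\beta)/A}$ with $\tau=\pm1$. A level is then a point $X=(x,\tau)$ on one of two *sheets*, and $\int dX=\sum_\tau\int dx$. The density becomes proportional to
$$\prod_{i<j}\bigl|\tau_ie^{x_i/A}-\tau_je^{x_j/A}\bigr|^\beta\prod_ie^{-\beta x_i^2/2A}.\tag{2.2}$$
Order the levels as $x_0<\dots<x_{N-1}$, extract the larger exponential from each factor, and complete the squares. This gives the crystal form [6]
$$\prod_je^{-\beta(x_j-j)^2/2A}\prod_{i<j}\bigl(1-\tau_i\tau_je^{-(x_j-x_i)/A}\bigr)^\beta .\tag{2.3}$$

In the *bulk limit* we measure $x$ and the labels from an integer $n_0$, and let $n_0\to\infty$ and $N-n_0\to\infty$. Each sheet carries half a level per unit length, so the unfolded energy is $x/2$.

Let $E(u,v)$ be the probability that no positive level has $u<x<v$. Let $\mathcal J(u,v)$ be the density for two consecutive positive levels at $u<v$. The limits will have period one under a common shift of $u$ and $v$. The bulk LSDF is therefore
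$$P(\sigma)=4\int_0^1\mathcal J(u,u+2\sigma)\,du .\tag{2.4}$$
The letters $C,c$ denote positive constants that may change from line to line.

## III. EXACT SOLUTION FOR $\beta=1$ AND $\beta=4$

In this section $n_0$ is even, and $N$ is even if $\beta=1$. Put $\ell=1$ for $\beta=1$ and $\ell=2$ for $\beta=4$. Let
$$B=\ell A,\qquad \gamma(y)=\frac{e^{-y^2/2B}}{\sqrt{2\pi B}},\qquad \Gamma(y)=\int_{-\infty}^y\gamma,\qquad \partial=\tau\,\partial_x .$$

### A. Finite $N$

Instead of skew-orthogonal polynomials we use a basis of translates:
$$\begin{aligned}\beta=1:&\quad \chi_{2k}(X)=\tau\,\Gamma(x-2k),\qquad \chi_{2l+1}(X)=-\Gamma(2l+1-x),\\ \beta=4:&\quad \chi_m(X)=\tau^m\gamma(2x+\tfrac12-m).\end{aligned}\tag{3.1}$$
For $\beta=1$ direct integration shows that
$$\partial\chi_m=\tau^m\gamma(x-m),\qquad \chi_m(X)=\tfrac12\int\operatorname{sgn}(\epsilon_X-\epsilon_Y)\,\partial\chi_m(Y)\,dY .$$
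Take $0\le m<\ell N$. By the ordinary and confluent Vandermonde identities, (2.2) is proportional to $|\det[\partial\chi_m(X_j)]|$ for $\beta=1$, and to $\det[\chi_m(X_j),\partial\chi_m(X_j)]$ for $\beta=4$.

For a region $\Omega$ define the skew matrix
$$Q_{mn}[\Omega]=\begin{cases}\frac12\iint_{\Omega^2}\operatorname{sgn}(\epsilon_Y-\epsilon_X)\,\partial\chi_m(X)\,\partial\chi_n(Y)\,dX\,dY,&\beta=1,\\[2pt] \int_\Omega(\chi_m\partial\chi_n-\chi_n\partial\chi_m)\,dX,&\beta=4.\end{cases}\tag{3.2}$$
Write $Q$ when $\Omega$ is the whole space, and let $\nu=-Q^{-1}$.

We use two standard facts about densities of this form [10,11]. The probability that all levels lie in $\Omega$ is $\operatorname{Pf}Q[\Omega]/\operatorname{Pf}Q$. The correlation functions are $\rho_n=\operatorname{Pf}[K(X_i,X_j)]_{i,j=1}^n$, where
$$K(X,Y)=\begin{pmatrix}\mathcal K+\frac12\delta_{\beta1}\operatorname{sgn}(\epsilon_X-\epsilon_Y)&\partial_Y\mathcal K\\ \partial_X\mathcal K&\partial_X\partial_Y\mathcal K\end{pmatrix},\qquad \mathcal K(X,Y)=\sum_{m,n}\chi_m(X)\nu_{mn}\chi_n(Y).\tag{3.3}$$

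The sum over $\tau$ makes $Q_{mn}$ vanish when $m-n$ is even. The other entries form a Toeplitz matrix $T_{kl}=Q_{2k,2l+1}=h_{l-k}$, with
$$h_j=1+\operatorname{erf}\frac{2j+1}{2\sqrt A}\quad(\beta=1),\qquad h_j=\frac{(2j+1)\,e^{-(2j+1)^2/4B}}{\sqrt{\pi B^3}}\quad(\beta=4).\tag{3.4}$$
Consequently $|\operatorname{Pf}Q|=|\det T|$ and $\nu_{2k,2l+1}=(T^{-1})_{lk}$.

### B. The symbol

The solution is expressed through the odd, $2\pi$-periodic function
$$F(\theta)=\sum_{\kappa\in\theta+2\pi\mathbb Z}e^{-B\kappa^2}\times\begin{cases}1/\kappa,&\beta=1,\\ \kappa,&\beta=4,\end{cases}\tag{3.5}$$
and the combinations
$$D(\theta)=F(\theta)+F(\pi-\theta),\qquad p(\theta)=F(\theta)/D(\theta).\tag{3.6}$$

We have $F>0$ on $(0,\pi)$. For $\beta=1$, ordering the terms by $|\kappa|$ gives an alternating series with decreasing terms. For $\beta=4$, Jacobi's triple product shows that $F$ is a positive multiple of
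$$-\frac{d}{d\theta}\prod_{n\ge1}\bigl(1+2q^{2n-1}\cos\theta+q^{4n-2}\bigr),\qquad q=e^{-1/4B}.$$
In that case $F/\sin\theta$ is positive on the whole real line. In both cases $p$ is even and real analytic, and $p(\theta)+p(\pi-\theta)=1$.

Let $h(z)=\sum_jh_jz^j$. Poisson summation gives
$$\begin{aligned}\beta=1:&\quad h(z)=\frac{b(z)}{1-z},&& b(e^{2i\theta})=2D(\theta)\sin\theta,\\ \beta=4:&\quad h(z)=(1-1/z)\,b(z),&& b(e^{2i\theta})=D(\theta)/\sin\theta .\end{aligned}\tag{3.7}$$
For $\beta=1$ the series for $h$ converges in $0<|z|<1$. The summation is then applied to $h_j-h_{j-1}$, which is the value at $2j$ of the function with Fourier transform $4e^{-A\kappa^2}\sin\kappa/\kappa$.

In both cases $b$ is analytic for $z\ne0$ and strictly positive on $|z|=1$. Thus $h$ has a pole or a zero at $z=1$, and we must move off the unit circle to invert $T$.

### C. The bulk limit

Take $\varrho$ slightly below $1$ for $\beta=1$ and slightly above $1$ for $\beta=4$. On $|z|=\varrho$, the elementary factor in (3.7) has argument at most $\frac\pi2-c\sqrt{|1-\varrho|}$ in modulus, while $\arg b=O(|1-\varrho|)$. So we can fix $\varrho$ with
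$$\operatorname{Re}h(z)\ge c>0\qquad(|z|=\varrho).\tag{3.8}$$
Define
$$t_j=\oint_{|z|=\varrho}\frac{z^{-j}}{h(z)}\,\frac{dz}{2\pi iz}.\tag{3.9}$$
For $\beta=1$ these coefficients decay exponentially in both directions. For $\beta=4$ they are bounded.

The matrix $\tilde T_{kl}=\varrho^{\,l-k}T_{kl}$ is a finite section of a convolution operator $\mathsf T$ on $l^2(\mathbb Z)$, and $\operatorname{Re}\mathsf T\ge c$ by (3.8). Hence $\|\tilde T^{-1}\|\le1/c$ for every section. If $\mathsf E$ projects on the section, then for every $f\in l^2$
$$\tilde T^{-1}\mathsf E\,\mathsf Tf-\mathsf Ef=\tilde T^{-1}\mathsf E\,\mathsf T(1-\mathsf E)f\to0$$
in the bulk limit. So $\tilde T^{-1}\mathsf E$ converges strongly to $\mathsf T^{-1}$, whose $(l,k)$ entry is $\varrho^{\,k-l}t_{k-l}$. Now
$$\sum_{k,l}\chi_{2k}(X)(T^{-1})_{lk}\chi_{2l+1}(Y)=\sum_{k,l}\bigl[\varrho^{\,l}\chi_{2l+1}(Y)\bigr](\tilde T^{-1})_{lk}\bigl[\varrho^{-k}\chi_{2k}(X)\bigr].$$
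Both bracketed sequences, and their derivatives, decay exponentially in both directions, locally uniformly in $X$ and $Y$. We may therefore pass to the limit, which proves the following.

**Theorem 1.** *For $\beta=1,4$ and every $A>0$, all correlation functions converge locally uniformly in the bulk limit. The limits are the Pfaffians (3.3) with*
$$\mathcal K(X,Y)=\sum_{k,l\in\mathbb Z}t_{k-l}\bigl[\chi_{2k}(X)\chi_{2l+1}(Y)-\chi_{2l+1}(X)\chi_{2k}(Y)\bigr].\tag{3.10}$$

From now on $\nu$ denotes the limiting skew matrix, with $\nu_{2k,2l+1}=t_{k-l}$, unless $N$ is said to be finite.

## IV. THE TWO-LEVEL CORRELATION FUNCTION

### A. Normal and ghost correlations

Put $S=\partial_Y\mathcal K$. Theorem 1 gives $\rho_1(X)=S(X,X)$ and
$$\rho_2(X,Y)-\rho_1(X)\rho_1(Y)=-S(X,Y)S(Y,X)-K_{11}(X,Y)\,\partial_XS(X,Y).\tag{4.1}$$

For $\beta=1$ the kernel simplifies. By (3.7), $\nu_{mn}=\mu_{m-n}$ with $\sum_d\mu_de^{-id\theta}=i/D(\theta)$. Only odd $d$ occur, and $\sum_d\mu_d=0$. Also $\chi_m=\tau^{m+1}\Gamma(x-m)$ up to a constant that depends only on the parity of $m$. Setting $w(x)=\sum_d\mu_d\Gamma(x-d)$ and $Y=(y,\tau')$, we obtain
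$$S(X,Y)=\sum_{n\in\mathbb Z}(\tau\tau')^n\,w(x-n)\,\gamma(y-n),\qquad w(x)=\int\frac{d\kappa}{2\pi}\,\frac{e^{-A\kappa^2/2}}{\kappa D(\kappa)}\,e^{i\kappa x}.\tag{4.2}$$
The function $w$ and its derivatives decay exponentially. On the positive sheet $\mathcal K(x,y)=\int_x^yS(x,y')\,dy'$. The cases $\tau=\tau'$ and $\tau=-\tau'$ give the exact normal and ghost correlations, whose mean field forms were found in Ref. [5].

### B. The number variance

Let $J$ be an interval of the $x$ axis. We count the levels in the window $W=J\times\{+\}$, or in the symmetric window $W=J\times\{\pm\}$. Let $p_d$ be the Fourier coefficients of $p$. The identity $p(\theta)+p(\pi-\theta)=1$ gives $p_0=\frac12$, and $p_d=0$ for all other even $d$.

*The case $\beta=1$.* The kernel $S$ and its derivatives decay exponentially in $|x-y|$. The function $\mathcal K$ is bounded, because it is periodic under common shifts and its $y$ derivative decays. In the double integral of (4.1) over $W$ we may therefore extend $y$ to the whole line, with an error $O(1)$.

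Integrate the last term by parts in $y$. Since $\partial_YK_{11}=S-\delta(X,Y)$ and $\partial_X\mathcal K(X,Y)=-S(Y,X)$, we get
$$\operatorname{var}n=2\int_WdX\Bigl[S(X,X)-\int dY\,S(X,Y)S(Y,X)\Bigr]+O(1),$$
where $Y$ runs over the sheets met by $W$. Equation (4.2) gives $\int w(x)\gamma(x-d)\,dx=p_d$. Hence
$$\int_0^1S(X,X)\,dx=p_0,\qquad \int_0^1dx\int dy\,S(X,Y)S(Y,X)=\sum_d(\tau\tau')^dp_d^2 .$$
For one sheet, $\operatorname{var}n=2|J|(p_0-\sum_d p_d^2)+O(1)$. For two sheets the coefficient of $|J|$ is $2(2p_0-4p_0^2)=0$.

*The case $\beta=4$.* Expanding the Pfaffians gives
$$\langle n\rangle=\tfrac12\operatorname{Tr}R,\qquad \operatorname{var}n=\tfrac12\operatorname{Tr}(R-R^2),\qquad R=-\nu\,Q[W].$$
The matrix $Q[+]$ of the whole positive sheet has, for both values of $\beta$, the entries
$$Q_{mn}[+]=-\frac\ell\pi\int_0^\pi F(\theta)\sin(m-n)\theta\,d\theta .\tag{4.3}$$
For $\beta=4$ the matrix $Q$ is given by the same formula with $D$ in place of $F$. Thus $Q[+]=Q\,(p_{m-n})$ as doubly infinite matrices, and $-\nu Q[+]=(p_{m-n})$.

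Let $J'=2J+\frac12$. For $W=J\times\{+\}$, the $n$th column of $Q[W]$ differs from that of $Q[+]\,1_{n\in J'}$ by at most $Ce^{-\operatorname{dist}(n,\partial J')}$ in $l^1$ norm. Since $\nu$ has bounded entries,
$$R_{mn}=p_{m-n}1_{n\in J'}+O\bigl(e^{-\operatorname{dist}(n,\partial J')}\bigr)$$
uniformly in $m$. It follows that $\operatorname{var}n=|J|(p_0-\sum_d p_d^2)+O(1)$. For the symmetric window $p_{m-n}$ is replaced by $\delta_{mn}$, and the linear term vanishes.

In both cases the mean number per sheet is $|J|/2+O(1)$. Parseval's identity now gives the result.

**Theorem 2.** *For $\beta=1,4$ the bulk number variance on one sheet is*
$$\operatorname{var}n=\eta\,\langle n\rangle+O(1),\qquad \eta=\frac4{\pi\ell}\int_0^\pi p(1-p)\,d\theta .\tag{4.4}$$
*In symmetric windows the variance is bounded.*

### C. Comparison with the sinh kernel

Let $\beta=1$ and consider the positive sheet. Poisson summation of (4.2) gives
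$$S(x,y)=\sum_{j\in\mathbb Z}e^{2\pi ijy-\pi^2Aj^2}\int\frac{d\kappa}{2\pi}\,\frac{e^{-A(\kappa-\pi j)^2}}{\kappa D(\kappa)}\,e^{i\kappa(x-y)} .\tag{4.5}$$

Without the sign term, the Pfaffian for $\rho_2$ is $O((x-y)^2)$. Also $\partial_xS$ vanishes at $x=y$. Hence
$$\rho_2=-\tfrac12|x-y|\,\partial_x^2S\big|_{y=x}+O((x-y)^2).$$
The difference $\rho_2-\mathcal J$ is at most the integral of $\rho_3$ over the gap, which is $o(|x-y|)$. By (2.4), the initial slope of the LSDF is exactly
$$P'(0)=\frac4\pi\int_0^\infty\frac{\kappa\,e^{-A\kappa^2}}{D(\kappa)}\,d\kappa .\tag{4.6}$$

Now let $A\ge1$, and write $\|\kappa\|=\operatorname{dist}(\kappa,\pi\mathbb Z)$. The alternating series for $F$ gives $|\kappa D(\kappa)|\ge\frac23e^{-A\|\kappa\|^2}$. So the terms $j\ne0$ in (4.5) are $O(e^{-\pi^2A})$, and so is the part $|\kappa|>\pi$ of the term $j=0$. On $(0,\pi)$, the two leading terms of $D$ represent it with a relative error of the same order. Therefore, up to $O(e^{-\pi^2A})$,
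$$S(x,y)=\frac1\pi\int_0^\pi\frac{\cos\kappa(x-y)}{1+e^{\zeta(\kappa)}}\,d\kappa,\qquad \zeta(\kappa)=2\pi A\Bigl(\kappa-\frac\pi2\Bigr)+\ln\frac\kappa{\pi-\kappa}.\tag{4.7}$$
To the same accuracy $p=1/(1+e^\zeta)$.

The sinh kernel corresponds to a function $\zeta$ that is linear in $\kappa$. The logarithm in (4.7) is the new term. With $\alpha=\kappa-\pi/2$,
$$\zeta=g\alpha+\frac{16}{3\pi^3}\alpha^3+O(\alpha^5),\qquad g=2\pi\Bigl(A+\frac2{\pi^2}\Bigr).$$
Its linear part shifts $A$ to $A+2/\pi^2$. Its cubic part cannot be absorbed in any parameter, as we now show.

Regard $\zeta$ as a random variable with the logistic density $e^\zeta/(1+e^\zeta)^2$, so that $\mathbb E\zeta^2=\pi^2/3$ and $\mathbb E\zeta^4=7\pi^4/15$. Up to $O(e^{-\pi^2A})$, Eqs. (4.4) and (4.6) read
$$\eta=\frac4\pi\,\mathbb E\,\alpha'(\zeta),\qquad P'(0)=\frac{\pi^2}6+2\,\mathbb E\,\alpha(\zeta)^2,$$
the second after an integration by parts. For $|\zeta|<cg$ we may use
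$$\alpha=\frac\zeta g-\frac{16\,\zeta^3}{3\pi^3g^4}+O(|\zeta|^5g^{-6})$$
and its derivative. The remaining range contributes $O(e^{-cg})$. This gives
$$\eta=\frac4{\pi g}\Bigl[1-\frac{16}{3\pi g^3}+O(g^{-5})\Bigr],\qquad P'(0)=\frac{\pi^2}6+\frac{2\pi^2}{3g^2}\Bigl[1-\frac{224}{15\pi g^3}+O(g^{-5})\Bigr].\tag{4.8}$$
Eliminating $g$, we find
$$P'(0)=\frac{\pi^2}6+\frac{\pi^4}{24}\eta^2-\frac{\pi^6}{360}\eta^5+O(\eta^7).\tag{4.9}$$

Equations (24) and (49a) of Ref. [8] give only the first two terms, up to exponentially small corrections. Relation (4.9) contains no parameter. Hence no choice of the sinh-kernel parameter reproduces the orthogonal ensemble (2.1) to all orders in $1/A$.

## V. THE LEVEL SPACING DISTRIBUTION FUNCTION

### A. A scalar Fredholm determinant

Let $\beta=1$ or $4$ and take $N$ finite. Removing the interval $(u,v)$ of the positive sheet changes $Q$ into $Q+\mathcal B$. From (3.2),
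$$\mathcal B_{mn}=\begin{cases}\int_u^v\chi_m'\chi_n\,dx-\frac12[\chi_m(u)+\chi_m(v)][\chi_n(v)-\chi_n(u)],&\beta=1,\\[2pt] 2\int_u^v\chi_m'\chi_n\,dx-\chi_m(v)\chi_n(v)+\chi_m(u)\chi_n(u),&\beta=4.\end{cases}$$
Thus $E^2=\det(1-\nu\mathcal B)$. As in Ref. [10], we exchange the order of the finite-rank factors. This gives $E^2=\det(1-\mathcal S)$, where for $\beta=1$
$$(\mathcal S\psi)(x)=\int_u^vS(x,y)\psi(y)\,dy-\tfrac12[\mathcal K(x,u)+\mathcal K(x,v)][\psi(v)-\psi(u)],\tag{5.1}$$
and for $\beta=4$
$$(\mathcal S\psi)(x)=2\int_u^vS(x,y)\psi(y)\,dy-\mathcal K(x,v)\psi(v)+\mathcal K(x,u)\psi(u).\tag{5.2}$$

These are integral operators with bounded kernels for the measure $dy+\delta_u+\delta_v$. The kernels converge uniformly by Sec. III C, so the Fredholm series converge by Hadamard's inequality. The same bound applies to the inclusion-exclusion series for $E$ and $\mathcal J$, and gives $\mathcal J=-\partial_u\partial_vE$ in the limit. Using periodicity in (2.4), we obtain the complete LSDF.

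**Theorem 3.** *For $\beta=1,4$ and every $A>0$, with $\mathcal S$ built from the kernel (3.10),*
$$P(\sigma)=\frac{d^2}{d\sigma^2}\int_0^1\sqrt{\det\bigl(1-\mathcal S_{(u,u+2\sigma)}\bigr)}\;du .\tag{5.3}$$

### B. The tail for arbitrary $\beta$

The behavior at large spacings can be found without any Pfaffian structure.

**Theorem 4.** *Let $\beta>0$ and $A>0$. The bulk limit of $\mathcal J$ exists, with no parity restriction on $N$ or $n_0$. There are constants $a\ge2\ln2$ and $c>0$, and a function $U$ of period one bounded away from $0$ and $\infty$, such that*
$$\mathcal J(u,v)=e^{-a(v-u)/2}\bigl[U(u)U(-v)+O(e^{-c(v-u)})\bigr].\tag{5.4}$$
*Consequently*
$$P(\sigma)=e^{-a\sigma}\bigl[\Pi(\sigma)+O(e^{-c\sigma})\bigr],\qquad \Pi(\sigma)=4\int_0^1U(u)U(-u-2\sigma)\,du,\tag{5.5}$$
*where $\Pi$ is continuous, strictly positive and of period $\frac12$. Moreover, the probability that all $N$ levels have a given sign is asymptotic to a positive constant times $e^{-aN/2}$.*

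The proof splits the crystal into independent pieces.

#### 1. Bonds and cuts

Let $I$ be an interval of $n$ labels and put $\xi_j=x_j-j$. Up to a constant, (2.3) is the weight
$$\prod_{j\in I}e^{-\beta\xi_j^2/2A}\prod_{i<j}\omega_{ij},\qquad \omega_{ij}=1_{x_i<x_j}\Bigl(\frac{1-\tau_i\tau_je^{-(x_j-x_i)/A}}{1-e^{-(j-i)/2A}}\Bigr)^\beta .\tag{5.6}$$
We integrate each level against Lebesgue measure on the negative sheet and one of the following measures on the positive sheet:

1. zero (the *one-sheet* system);
2. Lebesgue measure (the *two-sheet* system);
3. Lebesgue measure outside $(u,v)$, plus unit atoms at $u$ and $v$.

Call the total weight $Z_I$. All estimates below are uniform in these choices, including $u$ and $v$.

Call a pair $i<j$ *far* if $j-i>4\max(|\xi_i|,|\xi_j|)$, and *near* otherwise. A far pair has $x_j-x_i>(j-i)/2$, so
$$1\le\omega_{ij}\le1+Ce^{-(j-i)/2A}.\tag{5.7}$$
There are at most $8\sum_j|\xi_j|$ near pairs, and each has $\omega_{ij}\le C$. Hence $\prod\omega_{ij}\le\exp[C\sum_j(1+|\xi_j|)]$. Configurations with $\tau_j=-1$ and $|\xi_j|\le\frac18$ give a lower bound on $Z_I$. Together these imply, for a suitable constant $C_0$,
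$$e^{-Cn}\le Z_I\le e^{Cn},\qquad \operatorname{Prob}\Bigl(\sum_j\xi_j^2>C_0n\Bigr)\le e^{-n}.\tag{5.8}$$
The second bound is Markov's inequality for $\exp(\beta\sum\xi_j^2/4A)$.

For each far pair write $\omega_{ij}=1+(\omega_{ij}-1)$ and expand the product. When the second term is chosen, call the pair a *bond* of length $j-i$. All terms are nonnegative. Given the levels, the bonds are independent, with probabilities at most $Ce^{-(j-i)/2A}$.

Let $r_j$ be the maximum of $4|\xi_j|$ and the lengths of the bonds at $j$. A half-integer $k$ is a *cut* if $r_j\le|j-k|$ for all $j\in I$. Cuts have three properties:

- Every pair straddling a cut is far and is not a bond, so the weight factorizes there.
- Each $x_j$ lies strictly on the same side of the cut as $j$.
- Given a cut at $k$, whether $k'>k$ is a cut depends only on the labels above $k$, and similarly for $k'<k$.

**Lemma.** *For each $\delta>0$ there are $C,c>0$ such that any stretch of at least $\delta n$ consecutive labels of $I$ has no cut with probability at most $Ce^{-cn}$.*

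*Proof.* Let $M\ge10$ be an integer. On the event $\sum\xi_j^2\le C_0n$, the numbers $4|\xi_j|$ that exceed $M/10$ sum to at most $160C_0n/M$. Let $\Sigma$ be the total length of the bonds longer than $M/10$. By conditional independence,
$$\mathbb E\,e^{\Sigma/4A}\le\exp\Bigl(Cn\sum_{d>M/10}e^{-d/4A}\Bigr).$$
We can therefore fix $M=M(\delta)$ so that
$$\sum_jr_j1_{r_j>M/10}\le\delta n/120\tag{5.9}$$
except with probability $Ce^{-cn}$.

Choose half-integer *centers* $4M$ apart, each at least $2M$ from the ends of the stretch. There are at least $\delta n/4M-2$ of them. Call a center $k$ *good* if $r_j\le\max(M,|j-k|)/10$ for all $j$. A label can spoil a center only if $r_j>M/10$, and it then spoils at most $5r_j/M+1\le15r_j/M$ centers. Under (5.9), at least $\delta n/8M-2$ centers are good.

For a set $G$ of centers define two events:

- $\mathcal A_G$: no center is a cut, and all centers in $G$ are good.
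- $\mathcal C_G$: the centers that are cuts are exactly those in $G$.

We claim that, for some $c_M>0$,
$$\operatorname{Prob}(\mathcal C_G)\ge c_M^{|G|}\operatorname{Prob}(\mathcal A_G).\tag{5.10}$$

The *window* of $k\in G$ consists of the labels with $|j-k|<M$. Fix the levels outside these windows, and the bonds between them, as in some configuration of $\mathcal A_G$. We compare the weights of two ways of filling the windows.

On $\mathcal A_G$, a near partner of a label in the window of $k$ lies within $2M$ of $k$. So each window is involved in at most $8M^2$ near pairs. By (5.7), the fillings in $\mathcal A_G$ have total weight at most $C_M^{|G|}$.

Now fill each window instead with negative levels that carry no bonds and satisfy
$$\bigl|x_j-k-\tfrac78(j-k)\bigr|\le\tfrac1{16}.$$
These levels have $r_j=4|\xi_j|\le|j-k|$. Near partners again lie within $2M$ of $k$. The new levels are at least $\frac34$ apart and lie within $7M/8$ of $k$. The levels outside the windows are at least $39M/40$ from $k$, on the side of their labels. Hence every near factor involving a window is at least $(1-e^{-3/4A})^\beta$. The new fillings therefore have total weight at least $(c'_M)^{|G|}$.

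The new configurations belong to $\mathcal C_G$. Every $k\in G$ is a cut, because radii outside the windows have not increased and radii inside them are at most the distance to their own center. For a center $k'\notin G$, some label $j$ originally had $r_j>|j-k'|$. This label is at least $2M$ from $G$, since otherwise $r_j\le M/5$ and $|j-k'|>2M$. The original bonds at the windows had length at most $M/10$ and did not reach $j$. So $r_j$ is unchanged, and $k'$ is still not a cut. This proves (5.10).

The events $\mathcal C_G$ are disjoint. Summing (5.10) over $G$ gives
$$\mathbb E\bigl[(1+c_M)^{\#\text{good centers}};\ \text{no center is a cut}\bigr]\le1 .$$
Together with (5.9), this proves the lemma. ∎

#### 2. Renewal

Call a configuration *closed* if both half-integers bounding its labels are cuts, and *irreducible* if it has no interior cut. Let $z_s(n)$ be the closed weight of $n$ labels in the $s$-sheet system, $s=1,2$, with $z_s(0)=1$. This sequence is positive, supermultiplicative and at most $e^{Cn}$. Hence
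$$\Lambda_s=\lim_n z_s(n)^{1/n}=\sup_n z_s(n)^{1/n}$$
exists. In the $s$-sheet system put $\Lambda_I=\Lambda_s^n$. In the third system let $\Lambda_I$ contain a factor $\Lambda_1$ for each label in $(u,v)$ and a factor $\Lambda_2$ for each other label.

We first show that $Z_I\le e^{o(n)}\Lambda_I$. Fix $\delta>0$ and let $n$ be large. By the lemma, with probability at least $\frac12$ all irreducible pieces have at most $3\delta n$ labels. Remove the boundedly many pieces that touch $u$, $v$ or an end of $I$. They can be placed in polynomially many ways and weigh at most $e^{C\delta n}$, by (5.8). What remains is at most three closed runs, each within a one-sheet or two-sheet region, and $z_s(n')\le\Lambda_s^{n'}$. Since $\delta$ is arbitrary, the bound follows.

Applying the lemma again with $\delta=1$, we conclude that
$$\text{weight of the irreducible configurations on }I\le Ce^{-cn}\Lambda_I .\tag{5.11}$$

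From now on divide the weight of every piece by its $\Lambda_I$. Let $f_s(n)$ be the resulting closed irreducible weights, and let $\tilde z_s(n)=z_s(n)\Lambda_s^{-n}\le1$. Then
$$\sum_{n\ge0}\tilde z_s(n)t^n=\Bigl(1-\sum_{n\ge1}f_s(n)t^n\Bigr)^{-1}.$$
The left side has radius of convergence one. The series on the right converges in a larger disk, by (5.11). Hence $\sum_nf_s(n)=1$. Since $f_s(1)>0$, the only pole in the closed unit disk is the simple pole at $t=1$. Therefore
$$\tilde z_s(n)=1/m_s+O(e^{-cn}),\qquad m_s=\sum_nnf_s(n).\tag{5.12}$$

Let $e_s>0$ be the normalized weight of an end piece, summed over its length. It is finite by (5.11), and it is the same at both ends by reflection. The $s$-sheet partition function of $N$ levels then satisfies
$$Z_s(N)\,\Lambda_s^{-N}\to e_s^2/m_s .\tag{5.13}$$

Put $a=2\ln(\Lambda_2/\Lambda_1)$. The ratio $Z_1(N)/Z_2(N)$ is the probability that all levels are negative, so (5.13) proves the last statement of Theorem 4. Each factor $\omega_{ij}$ is smallest for equal signs. Thus $Z_2(N)\ge2^NZ_1(N)$, and $a\ge2\ln2$.

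#### 3. Two pinned levels

At finite $N$, the density $\mathcal J(u,v)$ is the weight of the third system with both atoms occupied, divided by $Z_2(N)$. Decompose this weight into irreducible pieces.

Let $f(u;k_1,k_2)$ be the normalized weight of a closed irreducible piece on $(k_1,k_2)$ that has a positive level at $u$ and no positive level above it. It is at most $Ce^{-c(k_2-k_1)}$, by (5.11). By reflection, the corresponding piece at $v$ has weight $f(-v;-k_4,-k_3)$.

Terms in which a pinned level belongs to an end piece vanish in the bulk limit, again by (5.11). In the other terms, each of the two outer regions contributes $e_2/m_2$ in the limit. Divide by (5.13), and let $n(u,v)$ be the number of integers in $(u,v)$. Dominated convergence gives
$$\mathcal J(u,v)=\frac{e^{-an(u,v)/2}}{m_2}\Bigl[\sum_{k_1<u<k_2\le k_3<v<k_4}f(u;k_1,k_2)\,\tilde z_1(k_3-k_2)\,f(-v;-k_4,-k_3)+\mathcal R\Bigr].$$
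Here $\mathcal R$ is the sum over single pieces containing both pinned levels, so $\mathcal R=O(e^{-c(v-u)})$.

Let $f(u)=\sum_{k_1<u<k_2}f(u;k_1,k_2)$, a bounded function of period one. By (5.12), the bracket equals $f(u)f(-v)/m_1+O(e^{-c(v-u)})$. In terms of fractional parts, $n(u,v)=v-u+\{u\}+\{-v\}-1$. This gives (5.4) with
$$U(u)=(m_1m_2)^{-1/2}\,e^{-a(\{u\}-1/2)/2}f(u).$$

It remains to bound $f$ from below. Let $j$ be an integer nearest to $u$, and use the five labels $j-2,\dots,j+2$. Put level $j$ at $(u,+)$. Take the other four negative with $|\xi|\le\frac18$, and use no bonds. These configurations are closed, and their levels are at least $\frac38$ apart. Their weight is therefore at least $c>0$, uniformly in $u$. Decomposing them into irreducible pieces and using $\tilde z_s\le1$ shows that $f(u)\ge c$.

Equation (5.5) now follows from (2.4). The function $\Pi$ is continuous because it is a convolution of bounded periodic functions. Theorem 4 is proved. ∎

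### C. The decay rate for $\beta=1$ and $\beta=4$

By Theorem 4,
$$a=-2\lim_{N\to\infty}\frac1N\ln\Bigl|\frac{\operatorname{Pf}Q[+]}{\det T}\Bigr| .$$
Put $L=\ell N/2$, the size of $T$. We use two forms of Szegő's theorem [15].

The first says that if a continuous symbol has no zeros and no winding, the ratio of consecutive Toeplitz determinants tends to its geometric mean. We apply it on $|z|=\varrho$, using (3.8). The logarithm of the elementary factor in (3.7) has mean zero there, and $\ln|2\sin\theta|$ has mean zero on $(0,\pi)$. Hence
$$\frac1L\ln|\det T|\to\frac1\pi\int_0^\pi\ln(\ell D)\,d\theta .\tag{5.14}$$

For the numerator we use a standard reduction of skew Toeplitz Pfaffians [16]. In (4.3), center the indices and pass to symmetric and antisymmetric combinations. The diagonal blocks vanish. Up to sign, the off-diagonal block has entries
$$\frac\ell\pi\int_0^\pi2F(\theta)\sin j\theta\,\cos k\theta\,d\theta,\qquad j,k=\tfrac12,\tfrac32,\dots,L-\tfrac12 .$$
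The functions $\sin j\theta/\sin\frac\theta2$ and $\cos k\theta/\cos\frac\theta2$ are monic polynomials in $2\cos\theta$. Therefore
$$|\operatorname{Pf}Q[+]|=\det\Bigl[\frac\ell\pi\int_0^\pi F(\theta)\sin\theta\,(2\cos\theta)^{i+j}\,d\theta\Bigr]_{0\le i,j<L}.$$

The second form of Szegő's theorem concerns such Hankel determinants. For an integrable weight $\phi(\theta)\,d\theta/\pi$ with $\ln\phi$ integrable, the ratio of consecutive determinants tends to $2\exp(\frac1\pi\int_0^\pi\ln\phi)$. It applies to $\phi=\ell F\sin\theta$ and gives (5.14) with $F$ in place of $D$. Subtracting the two limits, we obtain the rate.

**Theorem 5.** *For $\beta=1,4$ the decay rate in (5.5) is*
$$a=-\frac\ell\pi\int_0^\pi\ln p(\theta)\,d\theta .\tag{5.15}$$

## VI. DISCUSSION AND CONNECTION WITH THE ANDERSON MODEL

For $\beta=1$, Eq. (4.3) gives the rapidly convergent expansion
$$F(\theta)=\frac12\cot\frac\theta2-\sum_{k\ge1}\operatorname{erfc}\Bigl(\frac k{2\sqrt A}\Bigr)\sin k\theta .\tag{6.1}$$
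As $A\to0$ we have $p\to\cos^2(\theta/2)$, so $\eta\to\frac12$ and $a\to2\ln2$. The lower bound in Theorem 4 is therefore sharp. That bound also shows that the Poisson rate $a=1$ is out of reach for every $A$ and $\beta$.

With a bar denoting the mean over $(0,\pi)$, the orthogonal results can be written as
$$\eta=1-\overline{(2p-1)^2},\qquad a=2\ln2-\tfrac12\,\overline{\ln\bigl[4p(1-p)/\sin^2\theta\bigr]}.$$
Both integrands are analytic and periodic, so they are easily evaluated by hand. At $A=0.4$ the first three coefficients in (6.1) are $0.26355$, $0.02535$ and $0.00080$. At $\theta=\pi/16,\,3\pi/16,\,5\pi/16,\,7\pi/16$ one finds
$$2p-1\approx0.99718,\quad0.96295,\quad0.81318,\quad0.35624 .$$
The midpoint rule then gives
$$\eta\approx0.323,\qquad a\approx1.907 .\tag{6.2}$$

The first number confirms the Monte Carlo value $0.32\pm0.02$ of Ref. [5]. The second agrees with the rate $a\approx1.9$ quoted there for the critical Anderson model. The Anderson slopes quoted there, $0.27$ and $0.30$, lie somewhat below the exact $\eta$.

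The correction to the sinh kernel matters at this value of $A$. The leading large-$A$ formula $\eta=2/(\pi^2A)$ gives $0.51$, and the shift $A\to A+2/\pi^2$ lowers it to $0.34$. The smallness of the remaining term in (4.9) helps to explain why fits with an adjustable sinh-kernel parameter work well [8].

The relation $2\eta a=1$, suggested in Ref. [1] and used in Ref. [8], is not exact in this ensemble. The product is about $1.23$ at $A=0.4$ and tends to $2\ln2$ as $A\to0$.

## VII. CONCLUSIONS

We have solved the orthogonal and symplectic ensembles with squared-logarithmic confinement in the bulk, at every strength of the potential. The correlation functions, the LSDF, its decay rate and the slope of the number variance are all determined by the single function $F$ of Eq. (3.5). For every $\beta>0$ we have proved that the spacing density has an exponential tail with a positive periodic prefactor and no power-law correction. For $\beta=1$ we have found where the sinh-kernel description first fails.

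Our results concern the potential (2.1) itself, and we have not treated versions regularized at the origin. We have not decided whether $\Pi$ is nonconstant for every $A$ and $\beta$. The agreement with the Anderson model remains a comparison with published numerical data, in which the random matrix side is now exact.
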